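# Dyonic black holes in semiclassical gravity and the complete dynamics of their linear perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study gravitational and electromagnetic waves on a black hole with both electric and magnetic charge, to first order in the vacuum polarization corrections. The effective action contains an arbitrary function of the field strength and a complex coupling to the Weyl tensor. It therefore covers the Drummond-Hathrell and Euler-Heisenberg terms, and every other four-derivative term of either parity. We obtain in closed form the full system of master equations: axial, polar and their mixing, for all multipoles ℓ ≥ 1. All of them are of Regge-Wheeler type. The polar and mixed terms follow from a family of complex perturbations on which the action is elementary. We then derive a formula for the quasinormal frequency shifts. It shows that, mode by mode, the spectrum of any dyon in any four-derivative theory is fixed by that of the electric black hole in the parity-preserving theories. We also find that Einstein-Maxwell theory is the only member of this class whose black holes are all isospectral, and we give the near-extremal frequencies explicitly.

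## I. Introduction

In classical general relativity a charged black hole rings in a remarkably simple way. Its axial and polar perturbations decouple and have the same quasinormal mode (QNM) frequencies [1, 2]. These frequencies depend on the electric and magnetic charges only through $Q^2=Q_e^2+Q_m^2$ [3]. Vacuum polarization removes all three simplifications. Its leading effects are described by the Drummond-Hathrell [4] and Euler-Heisenberg [5] terms of the one-loop effective action.

Del Río and Ester [6] derived the coupled axial equations for an electrically charged black hole with each of these corrections. They left open the polar sector and the QNM spectrum for $Q\neq0$. A good deal is now known when there is only one type of charge. Nonlinear electrodynamics was treated in Refs. [7, 8]. Boyce and Santos [9] considered the general parity-preserving four-derivative action on an electric background. They derived corrected Moncrief equations for both parities, solved them numerically, and found the near-extremal frequencies analytically. The Horndeski coupling has been studied at finite strength for purely electric or purely magnetic black holes [10], and slow rotation was included in Ref. [11].

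If both charges are present, or if the action violates parity, the axial and polar sectors mix. Since they are classically degenerate, the mixing changes the frequencies already at first order. Such coupled systems have been analyzed in models with a scalar or axion field, including nonlinear electrodynamics [12]. To our knowledge there is no closed-form treatment for the general effective action.

In this paper we give one. Our results are the following.

1. Explicit master equations for all radiative perturbations of the dyonic black hole, Eqs. (33)–(35).
2. A formula for the two frequencies into which a classical QNM splits, Eq. (40). It only requires first-order shifts in a single Regge-Wheeler equation.
3. An algebraic law, Eq. (42), that gives the dyonic and parity-violating spectra in terms of the electric, parity-preserving one. It involves no expansion in the charge, the multipole or the overtone number.
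4. A derivation of the fact that no nonzero correction in our class preserves isospectrality for all black holes.

The method is to evaluate the quadratic action on two simple families of waves, the axial ones and a family of complex "chiral" ones. Together they determine the action on all waves. The chiral waves are linearized versions of the hyperheavenly spaces of Plebański, Robinson and García [13], and are closely related to Hertz potentials in the radiation gauge [14]. What is new here is their use in the effective action. Chirality has been connected with isospectrality in Refs. [15]. In vacuum gravity, Cano et al. [16] combined parity-preserving and parity-violating shifts through a square-root formula, and observed relations between the two kinds of shift.

The article is organized as follows. Section II fixes the effective action and Sec. III the background. Sections IV and V deal with the axial and chiral perturbations. We assemble the master equations in Sec. VI, study the spectrum in Sec. VII, and conclude in Sec. VIII. The Appendix verifies the chiral solutions.

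We use $G=c=1$, Gaussian units, signature $(-,+,+,+)$ and the curvature conventions of Ref. [6]. All statements hold to first order in the corrections. A prime denotes the derivative with respect to $z=1/r$.

## II. The effective action

Split the field strength into self-dual and anti-self-dual parts, $F=F^++F^-$, and define

$$X=-F^+_{ab}F^{+ab}=(\mathbf E+i\mathbf B)^2,\qquad Y=-F^-_{ab}F^{-ab}=(\mathbf E-i\mathbf B)^2 .$$

We consider the action

$$\Gamma=\frac1{16\pi}\int d^4x\sqrt{-g}\,\big(R-F_{ab}F^{ab}+\mathcal L_1\big),\qquad 
\mathcal L_1=U(X,Y)+\gamma\, C^{abcd}F^+_{ab}F^+_{cd}+\bar\gamma\, C^{abcd}F^-_{ab}F^-_{cd}. \tag{1}$$

Here $C_{abcd}$ is the Weyl tensor and $\gamma$ is a complex constant. The function $U$ is real on real fields and analytic near the values they take outside the black hole. Its weak-field expansion starts at order $F^4$, and it is otherwise arbitrary.

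At first order, local field redefinitions allow us to use the classical equations inside $\mathcal L_1$. These give $R=0$, $\nabla^aF_{ab}=0$ and $R_{ab}F^{ac}F^b{}_c=2XY$. Up to topological terms, every four-derivative correction then takes the form (1) with

$$U=c_0XY+c_4X^2+\bar c_4Y^2 . \tag{2}$$

The imaginary parts of $\gamma$ and $c_4$ violate parity. The one-loop action of Ref. [6] corresponds to

$$\gamma=8k_1,\qquad c_0=-176k_1+\frac{11k_2}{\pi},\qquad c_4=-\frac{3k_2}{2\pi}, \tag{3}$$

where $k_1=\hbar e^2/(2880\pi^2m_e^2)$ and $k_2=\hbar e^4/(2880\pi^2m_e^4)$ are the constants used there.

## III. A dyonic black hole with Drummond-Hathrell and Euler-Heisenberg corrections

### A. Rotating away the magnetic charge

The action (1) is not invariant under electric-magnetic duality, but a duality rotation maps it to another action of the same form. To see this, let $\mathcal P^{ab}=\partial\mathcal L_1/\partial F_{ab}$ and introduce $\mathcal F=F-\mathcal P/4$, in the spirit of Ref. [17]. The equations $dF=0$ and $d{*}(F-\mathcal P/2)=0$ become

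$$d\big(\mathcal F^\pm+\tfrac14\mathcal P^\mp\big)=0 .$$

Put $\mathcal F^\pm=e^{\pm i\theta}\mathcal F^\pm_{\rm new}$ and regard $\mathcal L_1$ as a function of $\mathcal F_{\rm new}$. Then $\mathcal P^\mp=e^{\pm i\theta}\mathcal P^\mp_{\rm new}$, so these equations keep their form.

In the Einstein equations, the variation of the orthonormal components of $F$ gives a traceless source proportional to

$$(F-\tfrac12\mathcal P)^+F^-+(F-\tfrac12\mathcal P)^-F^+=2\mathcal F^+\mathcal F^-,$$

which is invariant. The remaining sources are built from $\mathcal L_1$, $\mathcal P^{ab}\mathcal F_{ab}$ and $\partial\mathcal L_1/\partial C_{abcd}$, whose values do not change.

A black hole with $Q_e+iQ_m=Qe^{i\theta}$ is therefore equivalent, together with its perturbations, to an electric black hole of charge $Q$ in the theory with

$$U\to U(e^{2i\theta}X,e^{-2i\theta}Y),\qquad \gamma\to e^{2i\theta}\gamma . \tag{4}$$

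From now on $U$ and $\gamma$ denote the rotated couplings, unless $\theta$ is displayed. They violate parity in general, even for QED. We assume $0<Q<M$.

### B. The background

The parity-odd part of $\mathcal L_1$ does not affect an electric, spherically symmetric background. For the parity-even part it is convenient to use the Horndeski combination

$$\mathcal H=R^{abcd}F_{ab}F_{cd}-4R_{ab}F^{ac}F^b{}_c+RF_{ab}F^{ab}=-R^{abcd}\,{*F}_{ab}\,{*F}_{cd}.$$

It is equivalent to $C^{abcd}F_{ab}F_{cd}-4XY$. In this section and the next we may thus use $\hat U+\gamma_R\mathcal H$, where $\gamma_R={\rm Re}\,\gamma$ and $\hat U=U+4\gamma_RXY$. Evaluating at $X=Y=Q^2z^4$, we define

$$p(z)=\tfrac12(\hat U_X+\hat U_Y),\qquad \mu(z)=Q^2z^4(\hat U_{XX}-2\hat U_{XY}+\hat U_{YY}). \tag{5}$$

Take $ds^2=-e^{2\rho}Ndt^2+dr^2/N+r^2d\Omega^2$, with electric field $E=-e^{-\rho}\partial_rA_t$. The reduced Lagrangian is

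$$e^\rho\big\{2\partial_r[r(1-N)]+r^2(2E^2+\hat U)-4\gamma_RE^2(1-N)\big\}.$$

Varying $A_t$ gives the Gauss law

$$r^2E(1+p)-2\gamma_RE(1-N)=Q . \tag{6}$$

The other two equations are $\partial_r\rho=-2\gamma_RE^2/r$ and $\partial_r[r(1-N)]=Q^2/r^2-\tfrac12r^2\hat U+2\gamma_RE^2(1-N)$. The asymptotically flat solution of mass $M$ is

$$\rho=\tfrac12\gamma_RQ^2z^4,\qquad N=1-2Mz+Q^2z^2-\frac z2\int_0^z\frac{\hat U}{z^4}dz+\gamma_RQ^2z^5\big(M-\tfrac25Q^2z\big). \tag{7}$$

The wave equations involve the combination $\tilde h=z^2e^\rho N=h+\delta h$, with

$$h=z^2-2Mz^3+Q^2z^4,\qquad \delta h=-\frac{z^3}2\int_0^z\frac{\hat U}{z^4}dz+\gamma_RQ^2z^6\Big(\frac12+\frac{Q^2z^2}{10}\Big). \tag{8}$$

The tortoise coordinate is given by $dr_*=-dz/\tilde h$, or by $dr_*=-dz/h$ in classical expressions.

## IV. Axial perturbations

### A. The quadratic action

By spherical symmetry it suffices to consider axisymmetric waves. We write $d\Omega^2=dx^2/s+s\,d\phi^2$ with $s=1-x^2$. Let $P(x)$ be the Legendre polynomial of degree $\ell\ge1$, and set $L=\ell(\ell+1)$ and $\lambda=L-2$. We will use

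$$(sP_x)_x=-LP,\qquad (s^2P_{xx})_x=-\lambda sP_x .$$

Let $\Psi\propto e^{i\omega t}$ and $\Phi\propto e^{-i\omega t}$, with $\omega\ne0$, be two perturbations of the metric and potential. They may be complex. The quadratic part of $16\pi\Gamma$ defines a symmetric bilinear form, which we write as

$$-\frac L2\Big(\int P^2d\Omega\Big)\int dt\,dz\;\mathcal B(\Psi,\Phi),\qquad \mathcal B=\mathcal B_0+\mathcal B_1. \tag{9}$$

The first-order part $\mathcal B_1$ includes the effect of the corrected background.

The symbol $\doteq$ denotes equality up to the $z$ derivative of a local bilinear expression. The coefficients of all such expressions below have at most poles at the horizon, and power-law expansions at infinity.

If $\Psi$ is a classical solution, then $\mathcal B_0(\Psi,\Phi)\doteq0$ for any $\Phi$. Consequently $\mathcal B\doteq\mathcal B_1$ on classical solutions, and this value does not change if first-order terms are added to them. It is thus invariant under gauge transformations, first-order coordinate changes and local field redefinitions. Terms of second order in the perturbation may also be added freely to an Ansatz, because they multiply the background equations. We can therefore compute different components of $\mathcal B_1$ in different gauges and field variables.

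### B. Gravitational and electromagnetic perturbations

In the Regge-Wheeler gauge an axial perturbation can be written as

$$ds^2=ds_2^2+r^2\Big[\frac{dx^2}s+s(d\phi+P_x\eta)^2\Big],\qquad A=A_tdt+e\,sP_x(d\phi+P_x\eta). \tag{10}$$

Here $\eta$ is a one-form and $e$ is a function on the $(t,r)$ plane. We use the obvious orthonormal frame, with $a,b\in\{0,1\}$ in this subsection, and put $f=(d\eta)_{01}$. The field strength has components

$$F_{01}=E+sP_x^2\,ef,\qquad F_{a3}=\frac{\sqrt sP_x}{r}\nabla_ae,\qquad F_{23}=-\frac{LPe}{r^2}.$$

The Kaluza-Klein curvature formulas give $R=R_{\rm bg}+\tfrac12r^2sP_x^2f^2-\tfrac12s^2P_{xx}^2\eta^2$ and

$$R_{2323}=\frac{1-N}{r^2}+\frac{s^2P_{xx}^2}4\eta^2,\qquad R_{2301}=\frac{LPf}2,\qquad R_{32a2}=\frac{\sqrt sP_x}2\Big[\frac{\lambda\eta_a}r-\nabla^br\,(d\eta)_{ba}\Big].$$

No other perturbed components are needed, because to second order

$$\mathcal H=-4F_{01}^2R_{2323}-2N_{rr}F_{23}^2-\frac{2N_r}rF_{a3}F^{a3}+8F_{01}\big(F_{03}R_{3212}-F_{13}R_{3202}-F_{23}R_{2301}\big).$$

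The function $\hat U$ contributes $p$ times the quadratic Maxwell term, plus $-2\mu F_{23}^2$.

We integrate over the sphere, integrate the term $E\,de\wedge\eta$ by parts, and use (6). After dividing by $L\int P^2d\Omega$, the two-dimensional Lagrangian is

$$\begin{aligned}\mathcal L_A={}&\tfrac12r^4f^2+jf-\tfrac12\lambda r^2(1+2\gamma_RE^2)\eta^2-4\gamma_R\lambda e\,(dE\wedge\eta)_{01}\\&-2\Big(1+p+\frac{\gamma_RN_r}r\Big)(\nabla e)^2-\frac{2L}{r^2}(1+p+\mu+\gamma_RN_{rr})e^2,\end{aligned} \tag{11}$$

where $j=4Qe+4\gamma_RE\,(2e-r\nabla r\cdot\nabla e)$.

Now treat $f$ as independent, and add $-rg\,[f-(d\eta)_{01}]$ with a Lagrange multiplier $g$. Both $f$ and $\eta$ can then be eliminated algebraically. The first line of (11) becomes

$$-\frac{[d(rg)+4\gamma_R\lambda e\,dE]^2}{2\lambda r^2(1+2\gamma_RE^2)}-\frac{(rg-j)^2}{2r^4}. \tag{12}$$

For $\ell=1$ the $\eta$ equation instead forces $g=0$, and the first term is absent.

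### C. Regge-Wheeler form

The classical equations that follow from (11) and (12) are

$$\begin{aligned}(hg')'+\omega^2g/h&=(L-6Mz+4Q^2z^2)\,g-4\lambda Qz\,e,\\ (he')'+\omega^2e/h&=(L+4Q^2z^2)\,e-Qz\,g .\end{aligned} \tag{13}$$

Let $\nu_j$ be the roots of

$$\lambda\nu^2-6M\nu-4Q^2=0 . \tag{14}$$

There are two roots for $\ell\ge2$ and one for $\ell=1$. Define

$$q_j=\lambda\nu_j,\qquad \mathcal N_j=\lambda\nu_j^2+4Q^2,\qquad v_j=L-q_jz+4Q^2z^2,\qquad \Delta_j^\pm=L\pm2i\omega\nu_j . \tag{15}$$

The substitution $g=\sum_jq_jZ_j$, $e=Q\sum_jZ_j$ gives the usual decoupled equations

$$(hZ_j')'+(\omega^2/h-v_j)Z_j=0 . \tag{16}$$

The zeros of $\Delta_j^\pm$ are the algebraically special frequencies [2], which we exclude throughout.

Write $\langle y\rangle=hy'^2-\omega^2y^2/h$. In terms of $z$, the first-order terms of $\mathcal B$ consist of the replacement $h\to\tilde h$ in $\langle g\rangle/\lambda+4\langle e\rangle$, together with

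$$\begin{aligned}&\frac{\delta h'}{\lambda z}g^2+\rho\big[(g-4Qze)^2+4Le^2\big]-\frac{2\gamma_RQ^2z^6}\lambda\langle g/z\rangle+16\gamma_RQz^2h\,(g'-g/z)\,e\\&-8\gamma_RQz^2(g-4Qze)(2ze+he')+4\Big(p+\frac{\gamma_RN_r}r\Big)\langle e\rangle+4L(p+\mu+\gamma_RN_{rr})e^2 .\end{aligned} \tag{17}$$

Here $N_r/r=2Mz^3-2Q^2z^4$ and $N_{rr}=-4Mz^3+6Q^2z^4$. All derivatives of $g$ and $e$ can be removed by integrating by parts and using (13), through the identities

$$\epsilon\langle y\rangle\doteq\tfrac12(h\epsilon')'y^2-\epsilon y\big[(hy')'+\omega^2y/h\big],\qquad [h(g'e-ge')]'=z(Qg^2-6Mge-4\lambda Qe^2).$$

Expression (17) reduces to $V_g\,g^2/\lambda+4V_e\,e^2+8QV_m\,ge$, with

$$\begin{aligned}V_g&=\delta h'/z-\gamma_RQ^2z^4\big(\tfrac32\lambda+28-64Mz+36Q^2z^2\big),\\
V_e&=\tfrac12(hp')'-4Q^2z^2p+L\mu\\&\quad+\gamma_Rz^3\Big\{-6M\lambda+\big[(\tfrac{25}2\lambda-7)Q^2-30M^2\big]z+106MQ^2z^2-46Q^4z^3\Big\},\\
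V_m&=\tfrac12zp-\gamma_Rz^3\big(6-13Mz+\tfrac{15}2Q^2z^2\big).\end{aligned} \tag{18}$$

In the decoupled variables we conclude that

$$\mathcal B\doteq\sum_j\mathcal N_j\big(\tilde hZ_j'^2-\omega^2Z_j^2/\tilde h+v_jZ_j^2\big)+\sum_{i,j}V^A_{ij}Z_iZ_j, \tag{19}$$

$$V^A_{ij}=\lambda\nu_i\nu_jV_g+4Q^2V_e+4Q^2(q_i+q_j)V_m . \tag{20}$$

## V. Chiral perturbations

### A. A complex family of geometries

Introduce $u=t-r_*$ and a complex angle $w$ by $dw=dx/s+i\,d\phi$. Consider the fields

$$ds^2=r(z)^2\big[2\,du\,dz+2\,dw\,dx+W_{kl}\,dy^kdy^l\big],\qquad A=A_k\,dy^k,\qquad y^k=(u,w). \tag{21}$$

We denote the metric in brackets by $\hat g$, and write $\partial^k=(\partial_z,\partial_x)$ and $\mathsf F^k{}_l=\partial^kA_l$.

The Reissner-Nordström solution has $r=1/z$, $W_{uu}=-h$, $W_{ww}=-s$, $W_{uw}=0$ and $A=Qz\,du$. The corrected background also belongs to the family (21). One only has to choose $z$ as an affine parameter on the radial null geodesics of $\hat g$.

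The volume element of $\hat g$ is constant, and its scalar curvature is $\hat R=\partial^k\partial^lW_{kl}$. Up to total derivatives, the Einstein-Maxwell Lagrangian density is

$$r^2\,\partial^k\partial^lW_{kl}-6r'^2\,W_{uu}+2({\rm tr}\,\mathsf F)^2 . \tag{22}$$

This is linear in $W_{kl}$ for every $r(z)$. Hence the Einstein-Maxwell action has no quadratic part for perturbations of $W_{kl}$ and $A_k$ that leave ${\rm tr}\,\mathsf F$ fixed, even on the corrected background. This is the main simplification on which our calculation rests.

### B. The classical solutions

Let $Z$ solve (16) for the root $\nu=\nu_j$, and put $q=q_j$. Define

$$K=e^{-i\omega r_*}\mathcal K_j(\omega)Z,\qquad \mathcal K_j(\omega)=\frac{(1+\nu_jz)(h\partial_z-i\omega)-\nu_jh}{\Delta_j^-}. \tag{23}$$

Equation (14) implies $(1+\nu z)v_j-\nu h'=L$. Together with (16), this gives $K'=e^{-i\omega r_*}Z$.

In the Appendix we verify that the following perturbation, multiplied by $e^{-i\omega u}$, solves the linearized Einstein-Maxwell equations:

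$$\begin{gathered}\delta W_{uu}=-Lz\,a_0P,\qquad \delta W_{uw}=a_1sP_x,\qquad \delta W_{ww}=a_2s^2P_{xx},\\ \delta A_u=-\chi_x,\qquad \delta A_w=\chi_z,\qquad \chi=QK\,sP_x,\end{gathered} \tag{24}$$

where

$$a_1=LK-hK''+2i\omega K',\qquad a_0=a_1-(qz-4Q^2z^2)K,\qquad a_2=\nu(zK'-2K). \tag{25}$$

We call this solution $\Phi^C_j[Z]$. It leaves ${\rm tr}\,\mathsf F=Q$ fixed, and (16) gives $a_1'=(qz-4Q^2z^2)K'$.

The part of (24) that is odd in $d\phi$ is axial. After a shift of $\phi$ it takes the form (10), with $\eta=i[e^{-i\omega u}a_1du-d(e^{-i\omega u}a_2)]$. Its radial functions are $e=iQZ$ and $g=z(r^4f+4Qe)=iqZ$. Let $\Phi^A_j[Z]$ be the axial solution with master function $Z$. Then, up to gauge,

$$\Phi^C_j[Z]=i\,\Phi^A_j[Z]+\frac1{\Delta_j^-}\Phi^P_j[Z]. \tag{26}$$

This equation defines a polar solution $\Phi^P_j[Z]$.

### C. Completeness and time reversal

Let $\Theta$ be the map $(t,\phi,A)\to(-t,-\phi,-A)$. It preserves the orientation, so it is a symmetry of the full action and of the background. It sends $\Phi_j^A[Z]$ at frequency $\omega$ to $\Phi_j^A[Z]$ at frequency $-\omega$. We now show that the $\Phi^P_j[Z]$ transform in the same way, and that they span all polar solutions.

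For a polar perturbation, let $A,B$ be indices on the unit sphere and $a,b$ indices on the $(t,r)$ plane. Define $n_a$, $\tau$ and $\varphi$ by

$$z^2\delta g_{aA}=n_aD_AP,\qquad \tfrac12z^2\Omega^{AB}\delta g_{AB}=\tau P,\qquad \delta({*F})_{AB}=-L\varphi P\,({*F})_{AB}.$$

The vector field $P\xi^a\partial_a+\xi D^AP\,\partial_A$ changes these by $\hat g_{ab}\xi^b+\partial_a\xi$, by $-L\xi-2\xi^z/z$, and by $\xi$, respectively. Therefore

$$I=z(\tau+L\varphi)+2\hat g^{za}(n_a-\partial_a\varphi)$$

is gauge invariant for every $\ell\ge1$. It is a scalar under $\Theta$.

For (24) we have $\tau=n_z=0$, $n_u=a_1$ and $\varphi=-K'$, so that

$$I=e^{-i\omega u}\big[(2i\omega-Lz)K'+2LK\big].$$

Using (23), we find

$$I\big(\Phi_j^P[Z]\big)=e^{-i\omega t}\Big[2L(1+\nu_jz)hZ'-\big(2L\nu_jh+L^2z-4\omega^2\nu_j\big)Z\Big]. \tag{27}$$

Suppose that $I$ vanishes on a nontrivial sum of solutions (24). The total $K$ is then a multiple of $(2i\omega-Lz)^2$. The multiple is not zero, since $e=0$ implies $g=0$ by (13). We may therefore normalize $e=e^{i\omega r_*}(2i\omega-Lz)$. The second equation in (13) gives

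$$Qg=e^{i\omega r_*}\big[-L\lambda+(8i\omega Q^2-6ML)z\big].$$

The first equation, evaluated at $z=0$, then says that $-L/(2i\omega)$ solves (14). This is an algebraically special frequency, which we have excluded.

The solutions $\Phi^P_j[Z]$ are thus linearly independent modulo gauge, and $I$ distinguishes them. The space of polar solutions has dimension four for $\ell\ge2$ and two for $\ell=1$ [1], so they span it. Finally, the bracket in (27) is even in $\omega$. This proves the stated behavior under $\Theta$.

### D. The quadratic action

For the fields (21) one has $F_{ab}F^{ab}=-2z^4\,{\rm tr}(\mathsf F^2)$, while $F\wedge F$ is proportional to $\det\mathsf F$. We choose the sense of $\phi$ so that

$$X=z^4({\rm tr}\,\mathsf F)^2,\qquad Y=z^4\big[({\rm tr}\,\mathsf F)^2-4\det\mathsf F\big].$$

The curvature contractions are

$$\hat R^{abcd}F_{ab}F_{cd}=-2\,\partial^k\partial^lW_{mn}\,\mathsf F^m{}_k\mathsf F^n{}_l,\qquad \hat R^{ab}F_{ac}F_b{}^c=-\partial^l\partial^kW_{km}\,(\mathsf F^2)^m{}_l .$$

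The trace of $\mathsf F$ belongs to $F^+$. The traceless part belongs to $F^-$, and has components

$$\phi_0=\partial_zA_w,\qquad \phi_1=\tfrac12(\partial_zA_u-\partial_xA_w),\qquad \phi_2=\partial_xA_u .$$

Forming the Weyl tensor, we obtain $CF^+F^+=-\tfrac13z^6\hat R\,({\rm tr}\,\mathsf F)^2$ and

$$z^{-6}CF^-F^-=\tfrac23(\phi_0\phi_2-2\phi_1^2)\Lambda_2-4\phi_1\phi_2\Lambda_1-4\phi_1\phi_0\Lambda_3-2\phi_2^2W_{ww,zz}-2\phi_0^2W_{uu,xx}, \tag{28}$$

where

$$\Lambda_1=W_{uw,zz}-W_{ww,zx},\quad \Lambda_2=W_{uu,zz}+W_{ww,xx}-4W_{uw,zx},\quad \Lambda_3=W_{uu,zx}-W_{uw,xx}.$$

Under (24), $X$ is unchanged and $CF^+F^+$ is linear in the perturbation. Neither contributes to the quadratic action. Two terms remain.

*The function $U$.* We have $Y=z^4[Q^2-4Q\chi_{xz}+4(\chi_{xz}^2-\chi_{xx}\chi_{zz})]$. The quadratic part of $\sqrt{-g}\,U$ is therefore

$$4U_Y(\chi_{xz}^2-\chi_{xx}\chi_{zz})+8Q^2z^4U_{YY}\chi_{xz}^2 .$$

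We integrate over the sphere and divide by $L^2Q^2\int P^2d\Omega$. The result is

$$2U_Y(K^2)''+8Q^2z^4U_{YY}K'^2 .$$

*The Weyl term.* On the background $\Lambda_1=\Lambda_3=0$ and $\Lambda_2=12z(M-Q^2z)$. Also $\phi_0=\chi_{zz}$, $\phi_1=Q/2-\chi_{xz}$ and $\phi_2=-\chi_{xx}$. Equations (24) and (25) give

$$\begin{aligned}\delta\Lambda_1&=sP_x\big[(2qz-4Q^2z^2)K''-8Q^2zK'\big],\\ \delta\Lambda_2&=6LP\big[(qz-4Q^2z^2)K'-4Q^2zK\big],\\ \delta\Lambda_3&=LP_x(2qz-12Q^2z^2)K .\end{aligned}$$

In the same normalization, the quadratic part of $\sqrt{-g}\,CF^-F^-$ is

$$-24z^3(M-Q^2z)K'^2+\big[4(M-q)z^3+12Q^2z^4\big](K^2)''+24Q^2z^3(K^2)' .$$

For two different solutions we replace $K^2\to K_iK_j$, $K'^2\to K_i'K_j'$ and $q\to(q_i+q_j)/2$. Take the first solution at frequency $-\omega$ and the second at $\omega$, so that the exponentials cancel. One more integration by parts gives

$$\mathcal B_1\big(\Phi_i^C[Z_i],\Phi^C_j[Z_j]\big)\doteq4LQ^2\big[\alpha Z_iZ_j-\beta_{ij}(K_iK_j)'\big]\doteq Z_i\,S_{ij}(\omega)Z_j , \tag{29}$$

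where

$$\alpha=12\bar\gamma z^3(M-Q^2z)-4Q^2z^4U_{YY},\qquad \beta_{ij}=3\bar\gamma z^2(q_i+q_j-2M-4Q^2z)-(U_Y)', \tag{30}$$

$$S_{ij}(\omega)=4LQ^2\big[\alpha-\beta_{ij}\mathcal K_j(\omega)-\mathcal K_i(-\omega)^T\beta_{ij}\big]. \tag{31}$$

The superscript $T$ denotes the formal transpose, $(a\partial_z+b)^Ty=-(ay)'+by$.

The reflection $\phi\to-\phi$ exchanges $F^+$ with $F^-$ and reverses the sign of the axial term in (26). The reflected solutions therefore obey (29) with an operator $\tilde S_{ij}$. It is obtained from $S_{ij}$ by the replacements $\bar\gamma\to\gamma$, $U_Y\to U_X$ and $U_{YY}\to U_{XX}$.

## VI. Master equations

### A. The polar and mixed terms

Let $\mathcal B^{AA}_{ij}$, $\mathcal B^{AP}_{ij}$, and so on, denote the values of $\mathcal B_1$ on axial and polar solutions. Inserting (26) in (29) gives

$$Z_iS_{ij}Z_j\doteq-\mathcal B^{AA}_{ij}+\frac{\mathcal B^{PP}_{ij}}{\Delta_i^+\Delta_j^-}+i\Big[\frac{\mathcal B^{AP}_{ij}}{\Delta_j^-}+\frac{\mathcal B^{PA}_{ij}}{\Delta_i^+}\Big]. \tag{32}$$

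The same equation holds for $\tilde S_{ij}$ with the opposite sign of the bracket. The sum of the two determines $\mathcal B^{PP}_{ij}$.

Their difference determines the bracket in terms of $O_{ij}=\tfrac12(S_{ij}-\tilde S_{ij})$. By Sec. V C, both $\mathcal B^{AP}_{ij}$ and $\mathcal B^{PA}_{ij}$ are even in $\omega$. We multiply the bracket by $\Delta_i^+$ and subtract the same expression at $-\omega$. This removes $\mathcal B^{PA}_{ij}$, and leaves $\mathcal B^{AP}_{ij}$ multiplied by $4i\omega L(\nu_i+\nu_j)/(\Delta_j^+\Delta_j^-)$. The factor $\nu_i+\nu_j$ never vanishes, by (14).

Thus $\mathcal B^{AP}_{ij}\doteq Z_iV^M_{ij}Z_j$. Likewise $\mathcal B^{PP}_{ij}$ consists of $Z_iV^P_{ij}Z_j$ and of $\Delta_j^+\Delta_j^-$ times the terms generated by $h\to\tilde h$ in (19). The two operators are

$$\begin{aligned}V^P_{ij}&=\Delta_i^+\Delta_j^-\Big[V^A_{ij}+\tfrac12\big(S_{ij}+\tilde S_{ij}\big)\Big],\\ V^M_{ij}&=-\frac{\Delta_j^+\Delta_j^-}{4\omega L(\nu_i+\nu_j)}\Big[\Delta_i^+O_{ij}(\omega)-\Delta_i^-O_{ij}(-\omega)\Big].\end{aligned} \tag{33}$$

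By the symmetry of $\mathcal B$, the remaining block is $(V^M_{ji})^T$.

### B. The coupled system

We can now state our main result. *For $\ell\ge1$, $\omega\neq0$ and $\Delta_j^\pm\neq0$, the perturbations of the dyonic black hole in the theory (1) are described, to first order in the corrections, by*

$$\mathcal N_i\Big[\frac{d^2}{dr_*^2}+\omega^2-\tilde h\,v_i\Big]Z^A_i=h\sum_j\Big[V^A_{ij}Z^A_j+V^M_{ij}Z^P_j\Big], \tag{34}$$

$$\mathcal N_i\Delta_i^+\Delta_i^-\Big[\frac{d^2}{dr_*^2}+\omega^2-\tilde h\,v_i\Big]Z^P_i=h\sum_j\Big[V^P_{ij}Z^P_j+(V^M_{ji})^TZ^A_j\Big]. \tag{35}$$

The coefficients are given by (8), (15), (18), (20), (30), (31) and (33), with the rotated couplings (4). The right-hand sides contain at most first derivatives. In a four-derivative theory all coefficients of the operators $V^A$, $V^P$, $V^M$ are polynomials in $1/r$. The denominators of the Zerilli-Moncrief potentials do not appear.

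It remains to construct the master variables. Let $\mathcal E_0+\mathcal E_1$ be the Euler-Lagrange operator of $\mathcal B$. Define the classical Wronskian current $J$ by

$$J(\Psi,\Phi)'=(\mathcal E_0\Psi)\cdot\Phi-\Psi\cdot\mathcal E_0\Phi .$$

On classical solutions $J$ is gauge invariant. It vanishes between axial and polar solutions, by parity. On axial solutions it is the Wronskian of (19), with weights $\mathcal N_j$.

On perturbations of the form (21), Eq. (22) shows that each term of $J$ contains $\delta\,{\rm tr}\,\mathsf F$. Hence $J$ vanishes between two solutions (24). By (26), $J$ on polar solutions is then the same Wronskian with weights $\mathcal N_j\Delta_j^+\Delta_j^-$. Collect all these weights in a diagonal matrix $\mathbf N$, and the axial and polar master functions in a vector $\mathbf Z$.

Now let $\Phi$ solve the corrected equations, and let $\Psi$ be any classical solution of opposite frequency. The calculation of $\mathcal B_1$ shows that

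$$J(\Psi,\Phi)'=\Psi\cdot\mathcal E_1\Phi=\mathbf Z_\Psi\cdot\mathbf V\mathbf Z_\Phi+\mathcal R(\Psi,\Phi)' .$$

Here $\mathcal R$ is local and of first order. The operator $\mathbf V$ contains $V^A$, $V^P$, $V^M$ and the terms generated by $h\to\tilde h$.

At each radius, $\Psi$ and its derivatives are linear in the free data $\mathbf Z_\Psi$ and $\mathbf Z_\Psi'$. We may therefore define vectors $\mathbf Z$ and $\mathbf\Pi$, local in $\Phi$, by

$$J-\mathcal R=\mathbf Z_\Psi\cdot\mathbf N\mathbf\Pi-h\mathbf Z_\Psi'\cdot\mathbf N\mathbf Z\qquad\text{for all }\Psi .$$

At zeroth order $\mathbf Z=\mathbf Z_\Phi$. Differentiating, and using (16) for $\mathbf Z_\Psi$, we find

$$\mathbf\Pi=h\mathbf Z',\qquad \mathbf N\big[\mathbf\Pi'+(\omega^2/h-v)\mathbf Z\big]=\mathbf V\mathbf Z .$$

These are Eqs. (34) and (35).

Every classical solution extends to first order, because its source $\mathcal E_1\Phi$ is conserved. The map $\Phi\mapsto\mathbf Z$ is therefore a bijection modulo gauge. Its coefficients have at most poles at the horizon and power-law behavior at infinity, so it does not mix ingoing with outgoing waves.

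### C. Consistency checks

*An internal check.* The polar block must also be even in $\omega$, a fact that we have not used. For $i\ne j$ this is a nontrivial condition. With $[h(Z_1Z_2'-Z_2Z_1')]'=(q_1-q_2)zZ_1Z_2$, it becomes

$$V_e-V_g+6MV_m={\rm Re}\Big[-L\alpha+\tfrac12Lz\beta_{12}-\tfrac12(h\beta_{12})'-z\int_0^z(3M-4Q^2z)\beta_{12}\,dz\Big]. \tag{36}$$

The two sides come from the independent calculations of Secs. IV and V. For $\gamma=0$ and any $U$, both equal

$$\tfrac12(hp')'+L\mu+z(3M-4Q^2z)p+4Q^2z\int_0^zp\,dz .$$

For $U=0$ and $\gamma=1$, both equal

$$-6M(L+4)z^3+\big[48M^2+6(L+5)Q^2\big]z^4-87MQ^2z^5+\tfrac{162}5Q^4z^6 .$$

*The neutral limit.* Take $\gamma$ real and let $Q\to0$ on the root with $\nu\to0$. The axial potential becomes $h[L-6\gamma Mz^3(\lambda+5Mz)]$. By (38) below, the polar correction has the opposite sign. These are the electromagnetic potentials of Ref. [6], where $\xi^2=-\gamma$.

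*The Euler-Heisenberg term.* For $\theta=0$, Eq. (34) reproduces the axial Euler-Heisenberg potentials and couplings of Ref. [6] if we replace $k_2\to-k_2/4$ in (3). The same constant factor is present in the background. The action stated in Ref. [6] leads, by (7), to $\delta N=-4k_2Q^4/(5\pi r^6)$, whereas the solution given there has $+k_2Q^4/(5\pi r^6)$. We keep the normalization of the action.

## VII. Quasinormal mode spectrum

### A. The frequency shifts

Let $\omega$ be a simple QNM frequency of (16) for the root $\nu=\nu_j$, with eigenfunction $Z$. We assume that it is not also a QNM frequency for the other root. The terms with $i\neq j$ then do not affect the first-order shift.

Denote by $\delta\omega[y]$ the first-order shift produced by $v_j\to v_j+y(z)$ in the single equation (16). This is the linear functional of parametrized ringdown [18]. For polynomial $y$ it can be written as

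$$\delta\omega[y]=\frac{\int y\,Z^2\,dz}{2\omega\int Z^2\,dz/h}. \tag{37}$$

The contour encircles the horizon and goes to complex infinity in $r$, in a direction along which $Z$ decays [19]. Similarly, let $\delta\omega_A$ be the shift produced by $h\to\tilde h$ and $v_j\to v_j+V^A_{jj}/\mathcal N_j$.

The operator $S_{jj}$ can be replaced by a potential. Its antisymmetric part multiplies a constant Wronskian and is a total derivative. For the symmetric part we use

$$\mathcal K_j(\omega)+\mathcal K_j(-\omega)=\frac{2L[(1+\nu z)h\partial_z-\nu h]+4\omega^2\nu(1+\nu z)}{L^2+4\omega^2\nu^2}.$$

An integration by parts gives $S_{jj}\doteq\mathcal N_j\mathcal S$, where, with $\beta=\beta_{jj}$,

$$\mathcal S=\frac{4LQ^2}{\mathcal N_j}\left\{\alpha+\frac{L[(1+\nu z)h\beta]'+2L\nu h\beta-4\omega^2\nu(1+\nu z)\beta}{L^2+4\omega^2\nu^2}\right\}. \tag{38}$$

Define $\tilde{\mathcal S}$ in the same way, and put $\Sigma=\tfrac12\delta\omega[\mathcal S]$ and $\tilde\Sigma=\tfrac12\delta\omega[\tilde{\mathcal S}]$. Equation (33) gives $V^M_{jj}\doteq-i\mathcal N_j\Delta_j^+\Delta_j^-(\mathcal S-\tilde{\mathcal S})/(4L)$.

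At zeroth order $Z^A_j$ and $Z^P_j$ are both multiples of $Z$. The solvability conditions for (34) and (35) say that the shift is an eigenvalue of

$$\begin{pmatrix}\delta\omega_A&-\dfrac{i\Delta_j^+\Delta_j^-}{2L}(\Sigma-\tilde\Sigma)\\[2mm]-\dfrac i{2L}(\Sigma-\tilde\Sigma)&\delta\omega_A+\Sigma+\tilde\Sigma\end{pmatrix}. \tag{39}$$

The classical frequency therefore splits according to

$$\boxed{\;\delta\omega_\pm=\delta\omega_A+\frac{\Sigma+\tilde\Sigma}2\pm\sqrt{\Sigma\tilde\Sigma-\frac{\omega^2\nu^2}{L^2}\big(\Sigma-\tilde\Sigma\big)^2}\;} \tag{40}$$

If the rotated theory preserves parity, then $\Sigma=\tilde\Sigma$ and the modes are axial and polar. In that case $\delta\omega_{\rm polar}-\delta\omega_{\rm axial}=\delta\omega[\mathcal S]$.

### B. The dyonic spectrum from the electric one

Consider the four-derivative theory (2). For an electric black hole and real couplings, write the shifts of a given mode as

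$$\delta\omega_{\rm polar,\,axial}=c_0(m_0\pm d_0)+\gamma(m_2\pm d_2)+c_4(m_4\pm d_4). \tag{41}$$

Up to a change of operator basis, the six numbers $m_k$, $d_k$ are the quantities computed in Ref. [9].

By (30), $\Sigma$ is linear in $(c_0,\bar\gamma,\bar c_4)$, and $\tilde\Sigma$ is the same linear function of $(c_0,\gamma,c_4)$. Moreover, $\delta\omega_A$ depends only on the real parts of the couplings. Comparing (40) with (41) identifies all the coefficients. Restoring the angle through (4), we find for arbitrary charges and arbitrary complex couplings

$$\begin{gathered}\delta\omega_\pm=c_0m_0+{\rm Re}(\gamma e^{2i\theta})\,m_2+{\rm Re}(c_4e^{4i\theta})\,m_4\pm\sqrt{\Sigma\tilde\Sigma-\frac{\omega^2\nu^2}{L^2}\big(\Sigma-\tilde\Sigma\big)^2},\\[1mm]
\Sigma=c_0d_0+\bar\gamma e^{-2i\theta}d_2+\bar c_4e^{-4i\theta}d_4,\qquad \tilde\Sigma=c_0d_0+\gamma e^{2i\theta}d_2+c_4e^{4i\theta}d_4 .\end{gathered} \tag{42}$$

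No new eigenvalue problem has to be solved for dyons or for parity-violating operators. The QED spectrum follows by inserting (3).

As an example, take an electric black hole with only the parity-odd coupling $\gamma=i\gamma_I$. Its shifts are

$$\delta\omega_\pm=\pm\gamma_Id_2\sqrt{1+4\omega^2\nu^2/L^2}.$$

They differ from half the parity-even splitting by a factor that depends only on the ratio of $\omega$ to the algebraically special frequency.

### C. Isospectrality

Suppose that $\delta\omega_+=\delta\omega_-$ for all modes of all black holes of a theory (1). We show that then $\mathcal L_1=0$.

It is enough to consider the fundamental modes as $\ell\to\infty$. They concentrate at the photon sphere $z_0$, where $h'(z_0)=0$. Put $h_0=h(z_0)$. The standard barrier-top expansion [20] gives, for fixed $y$,

$$\omega=\ell\sqrt{h_0}+O(1),\qquad \delta\omega[y]=\frac{h_0\,y(z_0)}{2\omega}+O(\ell^{-2}).$$

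Also $\nu=O(\ell^{-1})$ and $\mathcal N_j\to8Q^2$. Since $q_j\sim\pm2Q\ell$, the frequencies for the two roots differ at order $\ell^0$, and (40) applies. It gives

$$|\delta\omega_+-\delta\omega_-|=\tfrac14\ell\sqrt{h_0}\,|\alpha(z_0)|+O(1).$$

Using $3Mz_0=1+2Q^2z_0^2$, and writing $E_0=Qz_0^2$, we have

$$\alpha(z_0)=4\bar\gamma\,(z_0^2-E_0^2)-4E_0^2\,U_{YY}(E_0^2,E_0^2).$$

This must vanish. At fixed $E_0$ we can vary $z_0$ over all $z_0>2E_0$, so $\gamma=0$ and $U_{YY}=0$. Varying $E_0$ and $\theta$ shows that $U_{YY}$ and its conjugate $U_{XX}$ vanish identically. Since $U=O(F^4)$, only $U=c_0XY$ survives.

For this term $\alpha=0$ and $\beta=-4c_0Q^2z^3$. Equation (38) gives $\mathcal S\to-2c_0Q^2(hz^3)'$, and therefore

$$\delta\omega_{\rm polar}-\delta\omega_{\rm axial}=-\frac{3c_0Q^2z_0^2\,h_0^{3/2}}{\ell}+O(\ell^{-2}). \tag{43}$$

Hence $c_0=0$, as claimed.

The term $XY$ is the leading Born-Infeld correction. It is duality invariant and has no birefringence. Equation (43) shows that these two properties suppress the splitting by two powers of $\ell$, but do not remove it.

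### D. The near-extremal limit

Near extremality there are two families of modes with frequencies proportional to the surface gravity $\kappa$. Label them by

$$(\vartheta,G)=\Big(\ell+2,\ \frac{\ell(\ell+1)(\ell+2)}{(2\ell+1)(2\ell+3)}\Big)\qquad\text{and}\qquad(\vartheta,G)=\Big(\ell,\ \frac{\ell(\ell^2-1)}{4\ell^2-1}\Big).$$

For an electric black hole with real couplings and $\ell\ge2$, Boyce and Santos found, at fixed $\kappa$ and up to $O(\kappa^2)$,

$$\omega_{\rm polar}=-i\kappa(n+\vartheta),\qquad \omega_{\rm axial}=-i\kappa\big(n+\vartheta+8c_4G/Q^2\big),\qquad n=0,1,\dots$$

This is Eq. (3.23) of Ref. [9]. Their $4c_7+c_8$ is our $c_4$, and we have restored the power of $Q$.

Their splitting provides a further check of (38). At an extremal horizon $h=h'=0$, so for $\omega\to0$ we have $\mathcal S=-32L\bar c_4/\mathcal N_j$ there. The near-horizon exponent obeys $\vartheta(\vartheta-1)=v_j$. It therefore changes by $\mathcal S/(2\vartheta-1)=-8\bar c_4G/Q^2$, in agreement with their result.

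Fixing $\kappa$ instead of $M$ only changes the numbers $m_k$ in (42). That equation then gives the frequencies of a general dyon,

$$\omega_\pm=-i\kappa\Big\{n+\vartheta+\frac{4G}{Q^2}\Big[{\rm Re}(c_4e^{4i\theta})\pm|c_4|\Big]\Big\}+O(\kappa^2). \tag{44}$$

In QED the two corrections to $n+\vartheta$ are

$$-\frac{12k_2G}{\pi Q^2}\cos^22\theta\qquad\text{and}\qquad+\frac{12k_2G}{\pi Q^2}\sin^22\theta .$$

With a single type of charge, one polarization lives longer than in the classical theory and the other is unaffected. With equal charges, one decays faster and the other is unaffected.

## VIII. Conclusions and final remarks

We have derived the master equations (34) and (35) for all radiative perturbations of a static black hole with arbitrary electric and magnetic charges. They extend the axial equations of Ref. [6] to the polar sector and to the mixing of the two parities. They also allow for parity violation and for an arbitrary dependence on the field strength.

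The polar field equations of the corrected theory were never needed. Everything beyond the axial sector is contained in the two functions $\alpha$ and $\beta_{ij}$ of Eq. (30). This structure is the origin of the splitting formula (40), of the law (42) for dyons, and of the isospectrality result in Sec. VII C.

Our results are perturbative. They do not describe the additional spectral branches found at finite coupling in Ref. [10], and they exclude $\omega=0$ and the algebraically special frequencies. We have not evaluated the functional (37) numerically. Kerr-Newman black holes also belong to the hyperheavenly class, so it would be interesting to know whether a law like (42) survives rotation.

## Appendix: Verification of the chiral solutions

Write $\partial_k=(\partial_u,\partial_w)$ and $B_k=\partial^lW_{lk}$. For a symmetric tensor, an upper index here denotes contraction with the vector $\partial^k$. The Ricci tensor of $\hat g$ has components $\hat R^{kl}=0$, $\hat R^k{}_l=\tfrac12\partial^kB_l$ and

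$$\hat R_{kl}=\partial_{(k}B_{l)}-\partial_m\partial^mW_{kl}+\tfrac12\partial^m(W_{mn}\partial^nW_{kl})-\tfrac12\partial^mW_{kn}\,\partial^nW_{lm}.$$

Put $\Xi=3W_{uu}/z^2-B_u/z$. For the metric $z^{-2}\hat g$, the Einstein equations with two upper indices hold identically. The others are

$$\hat R^k{}_l-\frac{\partial^kW_{ul}}z+\delta^k_l\,\Xi=-2z^2\,{\rm tr}\,\mathsf F\,\big(\mathsf F^k{}_l-\tfrac12\delta^k_l\,{\rm tr}\,\mathsf F\big), \tag{A1}$$

$$\begin{aligned}&\hat R_{kl}-\frac{2\partial_{(k}W_{l)u}-\partial_uW_{kl}+W_{um}\partial^mW_{kl}}z+W_{kl}\,\Xi\\&\qquad=z^2\big[W_{kl}\,{\rm tr}(\mathsf F^2)-2F_{km}\mathsf F^m{}_l-2F_{lm}\mathsf F^m{}_k-2W_{mn}\mathsf F^m{}_k\mathsf F^n{}_l\big].\end{aligned} \tag{A2}$$

For fields independent of $w$ with constant ${\rm tr}\,\mathsf F$, the Maxwell equations hold if

$$2\partial_uA_w-W_{uk}\mathsf F^k{}_w+W_{wk}\mathsf F^k{}_u=0 . \tag{A3}$$

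Insert the Ansatz (24), and write $\sigma=2i\omega$. The four linearized equations (A1) are satisfied if

$$a_1=a_0-za_0'+4Q^2z^2K,\qquad a_1'-\lambda a_2=\frac{2(a_1-a_0)}z+8Q^2zK-4Q^2z^2K'. \tag{A4}$$

Equation (A3) becomes $hK''-\sigma K'-LK+a_1=0$, which is the definition of $a_1$ in (25). After using (A1) to eliminate $\delta\Xi$, the $uu$, $uw$ and $ww$ components of (A2) become

$$ha_1'-(h'+\sigma)a_1+(Lz+\sigma)a_0=0, \tag{A5}$$

$$\tfrac12\sigma(a_1'+\lambda a_2)-hz^2(a_1'/z^2)'+\lambda a_1+2Q^2z^2(\sigma K'-2hK'')=0, \tag{A6}$$

$$z^2\big[(ha_2'-a_1)/z^2\big]'-\sigma(a_2'-a_2/z)=0 . \tag{A7}$$

Let $\varpi=qz-4Q^2z^2$ and $T=hK''-\sigma K'$. Equation (16) reads $T'=(L-\varpi)K'$. Hence $a_1'=\varpi K'$ and $a_0'=-\varpi'K$, and both equations (A4) follow from (25).

The definition (23) states that

$$\mathcal D\equiv(L-\sigma\nu)K-(1+\nu z)T+\nu hK'=0 .$$

Equation (14) gives $(1+\nu z)\varpi=\nu(Lz-h')$. With this identity, the left-hand side of (A5) equals $\varpi\mathcal D/\nu$. The left-hand side of (A6) equals $\lambda\mathcal D$. Both vanish.

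Finally, $ha_2'-a_1=\sigma\nu(zK'-K)-\mathcal D$. The first term of (A7) is therefore $\sigma\nu(zK''-2K'+2K/z)$, which cancels the second. This completes the verification.
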